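\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[cmtip,all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Nis}{{\rm Nis}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[A short proof of Nisnevich descent]
{A short proof of Nisnevich descent for tame Deligne-Mumford stacks}
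\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Krishna and {\O}stv{\ae}r that the
$K$-theory of perfect complexes on tame separated Deligne-Mumford stacks
satisfies descent for the representable Nisnevich topology. The proof needs
neither compact generation on stacks nor the theory of $cd$-structures.
It works over any noetherian affine base of finite dimension, and the coarse
moduli spaces need not be schemes.
\end{abstract}

\maketitle

\section{Introduction}
Descent theorems in algebraic $K$-theory are usually proved in two stages.
One first derives the Mayer-Vietoris property from localization and excision.
One then passes from this property to descent by an induction on dimension.
This method goes back to Brown and Gersten \cite{BG}, and it was carried out
for perfect complexes on schemes by Thomason and Trobaugh \cite{TT}.

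Krishna and {\O}stv{\ae}r extended it to stacks. Consider the tame separated
Deligne-Mumford stacks of finite type over a field which have coarse moduli
schemes, with the representable Nisnevich topology. Their main theorem
\cite[Theorem~9.5]{KO} says that on this site, the map from non-connective
$K$-theory to its fibrant replacement is an objectwise equivalence. For the
first stage they use To\"en's theorem on compact generators \cite{Toen} and
an excision theorem for unbounded complexes. For the second they show that
the topology comes from a complete, regular and bounded $cd$-structure in the
sense of \cite{Voev}.

The simplest later treatment known to us is that of Hoyois and Krishna
\cite{HK}, which also covers many Artin stacks (see also \cite{BKRS}).
There excision is a formal consequence of descent for perfect complexes.
Localization rests on the compact generation theorem of Hall and Rydh
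\cite{HR1}, on the compactness of the structure sheaf \cite{HR2} and on
Neeman's localization theorem. Splitting sequences \cite{HR3} and Voevodsky's
criterion then give descent for covers. To obtain the statement about the
fibrant replacement, one has to add a finiteness result such as the
boundedness of the $cd$-structure.

In this paper we show that all of these tools, apart from the formal excision
argument, can be dispensed with. The reason is that the second stage uses much
less than the first stage provides. Let
$$V = U \times_X Y$$
be a distinguished square, with $U \subset X$ open and $Y \to X$ \'etale.
The Brown-Gersten induction gains one point of $X$ at a time, and it allows us
to take for $Y$ an arbitrarily small neighbourhood of that point. We may
therefore assume that $Y$ is open in the quotient of an affine scheme by a
finite group. Moreover, the Mayer-Vietoris property of the square requires
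localization only for the pair $V \subset Y$. For such a $Y$, an element of
trace one reduces this to a Koszul complex on a quasi-affine scheme.

We prove localization for these small stacks in Section~\ref{sec:perf} and
deduce the Mayer-Vietoris property of the corresponding squares in
Section~\ref{sec:MV}. In Section~\ref{sec:site} we construct the
neighbourhoods and carry out the induction. The descent theorem is
Theorem~\ref{thm:main}. The general localization and Mayer-Vietoris theorems
of \cite{KO}, which were steps in the original proof, appear after it as
corollaries. Besides standard facts about stacks, we use without proof only
the statements (F), (P1), (P2) and (K) of Section~\ref{sec:prelim}.

We close with the origin of the individual steps. Lemma~\ref{lem:TT} is the
quasi-affine case of results of \cite[\S 5]{TT}. The proof of excision by
descent is taken from \cite[\S 3.1]{HK}. The gluing in Theorem~\ref{thm:MV}
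is a case of the stability of Karoubi projections under pullback
\cite[Appendix~A]{CDH}. In the same spirit, Tamme \cite[\S 1]{Tamme} has
pointed out that the Zariski Mayer-Vietoris property for schemes can be proved
without Thomason's localization theorem. The neighbourhoods of
Lemma~\ref{lem:nbhd} are those of \cite[6.6]{LMB} and \cite[\S 5]{Rydh}, and
finite covers and gluing also drive the d\'evissage in \cite{HR1}.
Proposition~\ref{prop:BG} adapts the induction of \cite{BG} and
\cite[\S 3.1]{MV}. Our contribution is to combine these steps so that no
global theorem on the derived category of a stack is needed. We prove each of
them in the form in which it is used.

\section{Preliminaries}\label{sec:prelim}
We fix a noetherian affine scheme $S$ of finite Krull dimension, for instance
the spectrum of a field. By a {\sl stack} we mean a separated Deligne-Mumford
stack of finite type over $S$. Our reference for these is \cite{LMB}. A stack
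has finite diagonal, and all morphisms of stacks are separated and of finite
type. The space of points of a stack is noetherian, and each of its
irreducible closed subsets has a unique generic point.

A stack is {\sl tame} if the automorphism group of each geometric point
$\Spec(\Omega) \to X$ has order invertible in $\Omega$. Representable
morphisms are injective on automorphism groups, so a stack which is
representable over a tame stack is tame.

\subsection{Codimension and degree}
For a point $x$ of a stack $X$, put $\codim(x) = \dim \sO_{W,w}$, where
$W \to X$ is any \'etale atlas and $w$ is any point above $x$. This number is
at most $\dim X$ and is preserved by \'etale maps. Since generizations lift
to $W$, it strictly increases under proper specialization.

Let $p : Y \to X$ be representable and \'etale. We write $\deg_x(p)$ for the
number of points in a geometric fiber of $p$ at $x$. The diagonal of $p$ is
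an open and closed immersion. The locus where $p$ has degree at least two is
the image of the complement of this diagonal, and so it is open in $X$. Hence
\begin{equation}\label{eqn:deg}
\deg_x(p) = 1 \quad \Longrightarrow \quad
\deg_z(p) \le 1 \ \text{ for all } z \in \ov{\{x\}}.
\end{equation}

\subsection{The Nisnevich site}
\begin{defn}[{\cite[\S\S 6--7]{KO}}]\label{defn:Nis}
A family of representable \'etale maps $\{X_i \to X\}$ is a
{\sl Nisnevich cover} if every $x \in X$ has a preimage $x_i$ in some $X_i$
for which the map of residual gerbes $\eta_{x_i} \to \eta_x$ is an
isomorphism. A {\sl distinguished square} is a Cartesian square
\begin{equation}\label{eqn:square}
\xymatrix@C1.5pc@R1.5pc{
V \ar[r] \ar[d] & Y \ar[d]^{p} \\
U \ar[r] & X}
\end{equation}
in which $U \subset X$ is open and $p$ is representable, \'etale and of degree
one at every point of $X - U$.
\end{defn}

The degree condition is equivalent to $p$ being an isomorphism over the
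reduced substack $X - U$. The stack $X_i \times_X \eta_x$ is finite \'etale
over $\eta_x$ and is the disjoint union of the residual gerbes of the points
above $x$. So the condition on $x_i$ says that exactly one point of the
geometric fiber at $x$ lies over $x_i$. In particular, $U$ and $Y$ form a
Nisnevich cover of $X$ in \eqref{eqn:square}.

We let $\sC$ be one of the following two categories, with the topology given
by the Nisnevich covers: all tame stacks, or those tame stacks whose coarse
moduli space is a scheme. Over a field, the second is the site of
\cite[Theorem~9.5]{KO}. If $X \in \sC$ and $Y \to X$ is representable and
\'etale, then $Y \in \sC$. In the second case this holds because the induced
map of coarse moduli spaces \cite{KM} is separated and quasi-finite, and an
algebraic space which is separated and quasi-finite over a scheme is a scheme
\cite[II.6.16]{Knutson}. Moduli spaces will not appear again.

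Presheaves and limits are understood in the homotopy coherent sense. A presheaf
of spectra or of $\infty$-categories is a {\sl sheaf} if its value on $X$ is
the limit of its values on the \v{C}ech nerve of any Nisnevich cover of $X$.
A sheaf takes finite disjoint unions, including the empty one, to products.
A presheaf of abelian groups is {\sl locally zero} if its sheafification
vanishes, that is, if each section vanishes on some Nisnevich cover.

Let $F \to F^{\Nis}$ be the fibrant replacement of a presheaf of spectra in
the local injective model structure. One says that $F$
{\sl satisfies Nisnevich descent} if $F(X) \to F^{\Nis}(X)$ is an equivalence
for every $X$. All that we need about this replacement is the following
(see \cite{Jardine}, \cite{DHI}).
\begin{enumerate}
\item[(F)] The presheaf $F^{\Nis}$ is a sheaf, and $F \to F^{\Nis}$ induces
isomorphisms on sheafified homotopy groups.
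\end{enumerate}
Our argument for a given $X$ involves only stacks which are representable and
\'etale over $X$. Up to equivalence these form an ordinary category, so it
does not matter how one strictifies the $2$-category $\sC$.

\subsection{Perfect complexes and $K$-theory}
Let $\Perf(X)$ be the stable $\infty$-category of perfect complexes on $X$
(one may equally use dg-categories), and let $K(X)$ be its non-connective
$K$-theory spectrum. For $Z \subset X$ closed, let $\Perf(X \text{ on } Z)$
be the kernel of the restriction to $X - Z$, and let $K(X \text{ on } Z)$ be
its $K$-theory. Equations between morphisms are meant in the homotopy category.

An exact functor $q : \sB \to \sB'$ of small stable $\infty$-categories is a
{\sl Karoubi projection} if the induced functor
$\ov{q} : \sB/\ker(q) \to \sB'$ is fully faithful and every object of $\sB'$
is a direct summand of an object in its image. This is a condition on the
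triangulated homotopy categories. We use three standard facts.
\begin{enumerate}
\item[(P1)] The presheaf $\Perf$ is a sheaf of $\infty$-categories, even for
the \'etale topology (\cite[\S 6.2]{SAG}, see also \cite[\S 3.1]{HK}).
\item[(P2)] If $E$ is a perfect complex on a noetherian quasi-affine scheme,
then $\Hom(E,-)$ commutes with filtered colimits of complexes with
quasi-coherent cohomology \cite[Theorem~2.4.1]{TT}.
\item[(K)] If $q : \sB \to \sB'$ is a Karoubi projection, then
$K(\ker q) \to K(\sB) \to K(\sB')$ is a fiber sequence
(\cite{Schlichting}, \cite[\S 9]{BGT}).
\end{enumerate}

\section{Perfect complexes on basic stacks}\label{sec:perf}
In this section we prove localization for the following class of stacks.

\begin{defn}\label{defn:basic}
A stack is {\sl basic} if it is an open substack of a tame stack of the form
$[\Spec(A)/G]$, where $G$ is a finite group. A distinguished square
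\eqref{eqn:square} is {\sl basic} if $Y$ is basic.
\end{defn}

The order of $G$ is not assumed to be invertible in $A$. We start with a
well-known criterion. The argument for faithfulness goes back at least to
\cite{Rickard}, and the use of $M \oplus M[1]$ to \cite{TT}.

\begin{lem}\label{lem:crit}
An exact functor $q : \sB \to \sB'$ is a Karoubi projection if and only if
the following hold.
\begin{enumerate}
\item[$(a)$] Every object of $\sB'$ is a direct summand of some $q(E)$.
\item[$(b)$] For every morphism $\phi : q(E) \to q(E')$, there are morphisms
$f : E \to E''$ and $s : E' \to E''$ such that $q(s)$ is invertible and
$q(f) = q(s) \circ \phi$.
\end{enumerate}
In this case, $M \oplus M[1]$ lies in the essential image of $q$ for every
$M \in \sB'$.
\end{lem}
\begin{proof}
By the calculus of fractions, $(b)$ says that $\ov{q}$ is full. We show that
$\ov{q}$ is then faithful. It kills no nonzero object, so it detects
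isomorphisms. Suppose that $\ov{q}(u) = 0$ for some $u : E \to E'$, and let
$v : E' \to \cone(u)$ be the canonical map. Then $\ov{q}(v)$ has a left
inverse, which is of the form $\ov{q}(w)$ by fullness. Thus $wv$ is
invertible. As $vu = 0$, we get $u = 0$.

For the last assertion, write $q(E) = M \oplus M'$ and apply $(b)$ to the
projector $\phi : q(E) \to q(E)$ onto $M'$. We obtain
$q(\cone f) \cong \cone(\phi) \cong M \oplus M[1]$.
\end{proof}

\begin{lem}[Thomason-Trobaugh]\label{lem:TT}
Let $j : Q \to P$ be an open immersion of noetherian quasi-affine schemes.
Then $j^* : \Perf(P) \to \Perf(Q)$ satisfies $(a)$ and $(b)$.
\end{lem}
\begin{proof}
For $(a)$ we may enlarge $P$ and assume that it is affine. Let
$M \in \Perf(Q)$. Like any complex of modules over a ring, $Rj_*M$ is a
filtered colimit of perfect complexes $L_\alpha$. So $M$ is the colimit of the
$j^*L_\alpha$, and by (P2) the identity of $M$ factors through one of them.

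For $(b)$, choose functions $t_1, \dots, t_r$ on $P$ whose common zero set is
$P - Q$. Consider the Koszul complex
$\Lambda_m = \bigotimes_i (\sO_P \xrightarrow{t_i^m} \sO_P)$ in degrees
$0, \dots, r$, and let $C_m$ be the cone of the projection
$\Lambda_m \to \sO_P$. Then $C_m$ is perfect and $\sO_P \to C_m$ is invertible
on $Q$. The colimit of the $\Lambda_m$ is the augmented \v{C}ech complex
$\bigotimes_i (\sO_P \to \sO_P[t_i^{-1}])$. Hence the colimit of the maps
$s_m : E' \to C_m \otimes E'$ is the unit $E' \to Rj_*j^*E'$. Given
$\phi : j^*E \to j^*E'$, its adjoint $E \to Rj_*j^*E'$ factors through some
$f : E \to C_m \otimes E'$ by (P2). The pair $(f, s_m)$ is as required.
\end{proof}

The next lemma is the only place where tameness is used.

\begin{lem}\label{lem:trace}
Let $Y$ be a basic stack. There is a finite \'etale map $\pi : P \to Y$ from
a quasi-affine scheme such that $\sO_Y \to \pi_*\sO_P$ has an $\sO_Y$-linear
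retraction.
\end{lem}
\begin{proof}
The assertion passes to open substacks, so we may assume that $Y = [P/G]$ with
$P = \Spec(A)$. Let $\pi$ be the quotient map. On global sections, the trace
$\tr : \pi_*\sO_P \to \sO_Y$ is the map $A \to A^G$ given by
$a \mapsto \sum_g g(a)$. It suffices to find $a \in A$ with $\tr(a) = 1$,
since $b \mapsto \tr(ab)$ is then a retraction.

If there is no such $a$, then $\tr(A)$ is a proper ideal of $A^G$. As $A$ is
integral over $A^G$, this ideal is killed by a homomorphism
$\chi : A \to \Omega$ to an algebraically closed field. Let $G_\chi$ be the
stabilizer of $\chi$. Then
\[
0 \ = \ \sum_{g \in G} \chi \circ g \ = \ |G_\chi| \sum_{\psi} \psi,
\]
where $\psi$ runs through the distinct homomorphisms in the orbit of $\chi$.
Now $G_\chi$ is the automorphism group of a geometric point of $Y$, so
$|G_\chi| \neq 0$ in $\Omega$. This contradicts Dedekind's lemma on the linear
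independence of distinct ring homomorphisms to a field.
\end{proof}

\begin{prop}\label{prop:local}
Let $Y$ be a basic stack and let $V \subset Y$ be open. Then
$\Perf(Y) \to \Perf(V)$ is a Karoubi projection.
\end{prop}
\begin{proof}
Take $\pi : P \to Y$ as in Lemma~\ref{lem:trace} and put $Q = \pi^{-1}(V)$.
Since $\pi$ is finite \'etale, $\pi_*$ preserves perfect complexes, commutes
with restriction to $V$ and satisfies
$\pi_*\pi^*E \cong \pi_*\sO_P \otimes E$. Hence the unit
$\iota : E \to \pi_*\pi^*E$ has a retraction $\rho$, for every perfect complex
$E$ on $Y$ or on $V$. We check the conditions of Lemma~\ref{lem:crit}.

$(a)$ Let $M \in \Perf(V)$. By Lemma~\ref{lem:TT}, $\pi^*M$ is a summand of
$L|_Q$ for some $L \in \Perf(P)$. So $M$, being a summand of $\pi_*\pi^*M$, is
a summand of $(\pi_*L)|_V$.

$(b)$ Let $E, E' \in \Perf(Y)$ and $\phi : E|_V \to E'|_V$. By
Lemma~\ref{lem:TT}, there are $f_0 : \pi^*E \to L$ and $s_0 : \pi^*E' \to L$
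in $\Perf(P)$ such that, over $Q$, the map $s_0$ is invertible and
$f_0 = s_0 \circ \pi^*\phi$. Form the pushout
\[
\xymatrix@C2.5pc@R1.5pc{
\pi_*\pi^*E' \ar[r]^-{\pi_*s_0} \ar[d]_{\rho} & \pi_*L \ar[d]^{h} \\
E' \ar[r]_-{s} & E''}
\]
in $\Perf(Y)$, and put $f = h \circ \pi_*f_0 \circ \iota : E \to E''$. Over
$V$, the map $s$ is invertible because $\pi_*s_0$ is, and
\[
f = h \circ \pi_*s_0 \circ \pi_*\pi^*\phi \circ \iota
  = s \circ \rho \circ \iota \circ \phi = s \circ \phi. \qedhere
\]
\end{proof}

\section{Excision and Mayer-Vietoris for $K$-theory}\label{sec:MV}
We now transport Proposition~\ref{prop:local} from the top row of a basic
square to its bottom row. The following standard lemma will be applied both to
$\Perf$ and to $K^{\Nis}$.

\begin{lem}\label{lem:sheaf}
A sheaf $F$ of spectra or of $\infty$-categories takes every distinguished
square to a homotopy Cartesian square.
\end{lem}
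\begin{proof}
Consider the square \eqref{eqn:square}. For $T$ representable and \'etale over
$X$, write $T_U$, $T_V$, $T_Y$ for its base changes, and put
$F'(T) = F(T_U) \times_{F(T_V)} F(T_Y)$. Then $F'$ is a sheaf, being a limit
of sheaves, and we must show that $F(X) \to F'(X)$ is an equivalence. By
descent for the cover $\{U, Y\}$, it suffices to show that $F(T) \to F'(T)$
is an equivalence whenever $T \to X$ factors through $U$ or through $Y$.

In the first case $T_U = T$ and $T_V = T_Y$, so this is clear. In the second
case $T_Y \to T$ has a section, which is an open and closed immersion. Thus
$T_Y = T \amalg T'$. Since $p$ has degree one outside $U$, the stack $T'$ lies
over $U$, and so $T_V = T_U \amalg T'$. Therefore
\[
F'(T) \simeq F(T_U) \times_{F(T_U) \times F(T')} \bigl(F(T) \times F(T')\bigr)
\simeq F(T). \qedhere
\]
\end{proof}

\begin{cor}[\bf Excision]\label{cor:exc}
For every distinguished square \eqref{eqn:square}, restriction gives an
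equivalence
\begin{equation}\label{eqn:glue}
\Perf(X) \xrightarrow{\simeq} \Perf(U) \times_{\Perf(V)} \Perf(Y).
\end{equation}
In particular,
$K(X \text{\rm\ on } X - U) \to K(Y \text{\rm\ on } Y - V)$ is an equivalence.
\end{cor}
\begin{proof}
The first assertion follows from (P1) and Lemma~\ref{lem:sheaf}. It identifies
the kernel of $\Perf(X) \to \Perf(U)$ with that of $\Perf(Y) \to \Perf(V)$,
which gives the second.
\end{proof}

By \eqref{eqn:glue}, perfect complexes on $U$ and on $Y$ can be glued along
any isomorphism over $V$. Likewise, given two perfect complexes on $X$, a
morphism between them over $U$ and a morphism over $Y$ which agree in the
homotopy category over $V$ come from a morphism over $X$. This morphism need
not be unique.

\begin{thm}[\bf Mayer-Vietoris for basic squares]\label{thm:MV}
Suppose that the square \eqref{eqn:square} is basic. Then
$\Perf(X) \to \Perf(U)$ is a Karoubi projection, and $K$ takes the square to a
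homotopy Cartesian square.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:local}, all the assertions of Lemma~\ref{lem:crit}
hold for $\Perf(Y) \to \Perf(V)$. We deduce $(a)$ and $(b)$ for
$\Perf(X) \to \Perf(U)$.

$(a)$ Let $M \in \Perf(U)$. The pullback of $M \oplus M[1]$ to $V$ extends to
a perfect complex on $Y$. By gluing, $M \oplus M[1]$ extends to $X$.

$(b)$ Let $E, E' \in \Perf(X)$ and $\phi : E|_U \to E'|_U$. Choose
$f_0 : p^*E \to L$ and $s_0 : p^*E' \to L$ in $\Perf(Y)$ such that, over $V$,
the map $s_0$ is invertible and $f_0 = s_0 \circ p^*\phi$. Glue $E'|_U$ to $L$
along $s_0|_V$, and call the result $E''$. The pairs $(\phi, f_0)$ and
$({\rm id}, s_0)$ glue to morphisms $f : E \to E''$ and $s : E' \to E''$.
These restrict to $\phi$ and to the identity on $U$, as required.

By (K), the fibers of $K(X) \to K(U)$ and $K(Y) \to K(V)$ are now
$K(X \text{ on } X - U)$ and $K(Y \text{ on } Y - V)$. The map between them is
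an equivalence by Corollary~\ref{cor:exc}.
\end{proof}

\section{Two properties of the Nisnevich site}\label{sec:site}
In this section we show that there are enough basic squares to run the
Brown-Gersten induction.

\begin{lem}\label{lem:nbhd}
Let $\{X_i \to X\}$ be a Nisnevich cover of a tame stack. Let $Z \subset X$ be
closed and let $x$ be the generic point of an irreducible component of $Z$.
Then there are a basic stack $Y$ and a representable \'etale map $p : Y \to X$,
factoring through some $X_i$, such that $x \in p(Y)$ and $\deg_z(p) \le 1$ for
all $z \in Z$.
\end{lem}
\begin{proof}
Choose $x_i \in X_i$ above $x$ as in Definition~\ref{defn:Nis}. The other
points of $X_i$ above $x$ are finite in number and have the same codimension
as $x_i$, so their closures do not contain $x_i$. Remove these closures from
$X_i$, and also the preimages of the other irreducible components of $Z$.
Now $X_i \to X$ has degree one at $x$.

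Let $W \to X_i$ be an affine \'etale atlas, and let $n \ge 1$ be its degree at
$x_i$. The $n$-fold fiber product of $W$ over $X_i$ is an affine scheme,
because $X_i$ has finite diagonal. Let $P$ be the complement of all the
diagonals in this product. It is open and closed, hence affine. The symmetric
group $\Sigma_n$ acts on $P$ over $X_i$, and the action is free on the
geometric fibers of $P \to X_i$. Therefore
\[
Y = [P/\Sigma_n] \longrightarrow X_i
\]
is representable and \'etale. In particular $Y$ is tame, and hence basic.

A geometric fiber of $Y \to X_i$ is the set of $n$-element subsets of the
corresponding fiber of $W \to X_i$. At $x_i$ there is exactly one such subset.
So $p : Y \to X$ has degree one at $x$. By \eqref{eqn:deg} it has degree at
most one on $\ov{\{x\}}$, and by construction it has degree zero on the other
components of $Z$.
\end{proof}

\begin{prop}\label{prop:BG}
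Let $F$ be a presheaf of spectra on $\sC$ with $F(\emptyset) \simeq 0$ which
takes basic squares to homotopy Cartesian squares. Let $n \in \Z$ and
$d \ge 0$, and assume that $\pi_mF$ is locally zero for $n \le m < n + d$.
Then for every $X \in \sC$, each class $a \in \pi_nF(X)$ vanishes on an open
substack which contains all points of codimension less than $d$. In
particular, $\pi_nF(X) = 0$ if $\dim X < d$.
\end{prop}
\begin{proof}
We use induction on $d$, for all $n$ and $X$ at once. For $d = 0$ we take the
empty substack. Assume the result for $d$, and let $\pi_mF$ be locally zero
for $n \le m \le n + d$. By induction, there is an open $U \subset X$ which
contains all points of codimension less than $d$ and on which $a$ vanishes.
Since $X$ is noetherian, we may take $U$ maximal with these properties. We
claim that $U$ contains every point of codimension $d$.

Suppose that $x \in Z = X - U$ has codimension $d$. No point of $Z$ has smaller
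codimension, so $x$ is the generic point of a component of $Z$. Apply
Lemma~\ref{lem:nbhd} to a cover on which $a$ vanishes. We get $p : Y \to X$
with $a|_Y = 0$, and a point $y \in Y$ above $x$. Put $V = p^{-1}(U)$. For
every open $Y' \subset Y$, the square
\[
\xymatrix@C1.5pc@R1.5pc{
V \cap Y' \ar[r] \ar[d] & Y' \ar[d] \\
U \ar[r] & U \cup p(Y')}
\]
is distinguished and basic. It gives an exact sequence
\[
\pi_{n+1}F(V \cap Y') \xrightarrow{\partial} \pi_nF\bigl(U \cup p(Y')\bigr)
\to \pi_nF(U) \oplus \pi_nF(Y'),
\]
natural in $Y'$. Taking $Y' = Y$, we find $b \in \pi_{n+1}F(V)$ with
$\partial b = a|_{U \cup p(Y)}$.

By the induction hypothesis for $n+1$, the class $b$ vanishes on $V - T$,
where $T \subset V$ is closed and all its points have codimension at least
$d$. Let $\ov{T}$ be the closure of $T$ in $Y$. A point of $\ov{T} - T$ is a
proper specialization of a point of $T$, so it has codimension greater than
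$d$. The point $y$ has codimension $d$ and does not lie in $V$. Hence
$y \notin \ov{T}$.

Now take $Y' = Y - \ov{T}$. Then $V \cap Y' = V - T$, and naturality gives
\[
a|_{U \cup p(Y')} = \partial(b|_{V - T}) = 0.
\]
Since $x \in p(Y')$, this contradicts the maximality of $U$.
\end{proof}

\section{Nisnevich descent and its consequences}\label{sec:descent}
We can now prove the main result. When $S$ is the spectrum of a field, its
second assertion is \cite[Theorem~9.5]{KO}.

\begin{thm}[\bf Nisnevich descent]\label{thm:main}
Let $S$ be a noetherian affine scheme of finite Krull dimension. The
non-connective $K$-theory of perfect complexes satisfies descent for the
representable Nisnevich topology on the category of tame separated
Deligne-Mumford stacks of finite type over $S$. That is,
$K(X) \to K^{\Nis}(X)$ is an equivalence for every such stack $X$. The same
holds on the full subcategory of those stacks which have coarse moduli schemes.
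\end{thm}
\begin{proof}
Let $F$ be the fiber of $K \to K^{\Nis}$ on $\sC$. Both $K$ and $K^{\Nis}$
vanish on the empty stack and take basic squares to homotopy Cartesian
squares. For $K$ this is Theorem~\ref{thm:MV}, and for $K^{\Nis}$ it follows
from (F) and Lemma~\ref{lem:sheaf}. So $F$ has the same two properties. By (F)
and the exactness of sheafification, $\pi_mF$ is locally zero for every $m$.
Proposition~\ref{prop:BG} with $d = \dim X + 1$ now gives $\pi_nF(X) = 0$ for
all $n \in \Z$.
\end{proof}

Over a field of characteristic zero every stack is tame, so that hypothesis
can be dropped there. We finish by recovering the other $K$-theoretic theorems
of \cite{KO}.

\begin{cor}[\bf Mayer-Vietoris]\label{cor:MV}
On tame stacks, $K$ is a Nisnevich sheaf and takes every distinguished square
to a homotopy Cartesian square.
\end{cor}
\begin{proof}
Combine Theorem~\ref{thm:main} with (F) and Lemma~\ref{lem:sheaf}.
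\end{proof}

\begin{cor}[\bf Localization]\label{cor:loc}
Let $X$ be a tame stack and let $U \subset X$ be open with complement $Z$.
Then $K(X \text{\rm\ on } Z) \to K(X) \to K(U)$ is a fiber sequence.
\end{cor}
\begin{proof}
If $U \neq X$, Lemma~\ref{lem:nbhd} for the trivial cover gives a basic square
with bottom row $U \subsetneq U \cup p(Y)$. Repeating this, we reach $X$ in
finitely many steps. By Theorem~\ref{thm:MV} and (K), it remains to see that a
composite $q'q$ of Karoubi projections is again one.

Condition $(a)$ is clear. For $(b)$, write a given
$\phi : q'q(E) \to q'q(E')$ as $q'(s)^{-1} q'(f)$, with $f : q(E) \to M$ and
$s : q(E') \to M$. The cone $N$ of $s$ is killed by $q'$, so we may replace
$M$ by $M \oplus N[1]$. The cone of $s$ then becomes $N \oplus N[1]$, which
lies in the essential image of $q$. This image is a triangulated subcategory,
so it contains $M$. Thus $f$ and $s$ come from the quotient by $\ker(q)$, and
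$\phi$ comes from the quotient by $\ker(q'q)$.
\end{proof}

\begin{cor}\label{cor:ss}
Let $X \in \sC$. Then $H^i_{\Nis}(X, \sA) = 0$ for every abelian sheaf $\sA$
and every $i > \dim X$. If $\sK_j$ denotes the sheafification of $\pi_jK$,
there is a strongly convergent spectral sequence
\[
E_2^{i,j} = H^i_{\Nis}(X, \sK_j) \Rightarrow K_{j-i}(X).
\]
\end{cor}
\begin{proof}
The sheaf of spectra $F = R\Gamma_{\Nis}(-, \sA)$ has
$\pi_mF = H^{-m}_{\Nis}(-, \sA)$, which is locally zero for $m < 0$. By
Lemma~\ref{lem:sheaf}, we may apply Proposition~\ref{prop:BG} with $n = -i$
and $d = i$. This gives the vanishing. The descent spectral sequence of
$K^{\Nis}$ (see \cite[\S 6.1]{Jardine}) therefore converges strongly, and
Theorem~\ref{thm:main} identifies its abutment.
\end{proof}

\begin{remk}
The only property of $K$-theory that we have used is (K). The results above
therefore hold for every functor from small stable $\infty$-categories to
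spectra with this property, such as topological Hochschild or topological
cyclic homology.
\end{remk}

\end{document}
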